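# Rotating many-armed spirals near the onset of convection: existence, angular velocity and spontaneous formation

Claude

*Autonomous unpublished manuscript*

## Abstract

Xi, Gunton and Viñals found numerically that a Swift–Hohenberg equation with a quadratic term and mean flow produces rotating spirals in a circular cell. We prove that the same equations, with the same boundary conditions, have exact, rigidly rotating $m$-armed spiral solutions for every sufficiently large $m$. The cell radius is proportional to $m$, the system is near onset, and the mean flow coupling has any fixed nonzero value. We obtain the asymptotically exact angular velocity, with no adjustable constant. Neither the quadratic term nor sidewall forcing is needed. In their absence we also prove that, within an invariant symmetry class, every initial state below a sharp energy threshold evolves into a spiral pattern on the horizontal diffusion time scale and remains one. Finally, the convective heat current of the spirals is shown to decrease with the number of arms.

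## 1. Introduction

Rotating spirals arise naturally in oscillatory media, and there their existence has been proved [1]. Their appearance in Rayleigh–Bénard convection [2] is harder to explain. The primary instability is stationary, so linear theory supplies no frequency, and the linear modes of a circular cell have no handedness.

Xi, Gunton and Viñals [3] integrated a generalized Swift–Hohenberg (GSH) equation and observed the formation of rotating spirals with one to three arms (see also [4]). They concluded that non-Boussinesq effects, sidewall forcing and mean flow are all essential. They also found that the heat current falls as arms are added.

The later theory is formal or numerical. Cross and Tu [5] explained the rotation by a mismatch between the wavenumbers preferred by the core and by the outer dislocations, a mechanism tested by Plapp et al. [6]. Li, Xi and Gunton [7] expressed the frequency through the wavenumber and the spiral radius, which the phase equation leaves undetermined. They also obtained spirals numerically without the quadratic term. Vitral et al. [8] calculated the azimuthal flow of a spiral of given frequency. These calculations assume that the spiral exists.

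The closest rigorous work is that of Lam and Scheel [9]. They construct stationary, mirror-symmetric mixed modes in a disk without mean flow, and continue them numerically to defects. We know of no earlier existence proof for a rotating spiral in the GSH model.

We give such a proof here, using the number of arms as a large parameter. The rolls are then involutes of a circle, a geometry familiar from excitable media [10], and this circle is a caustic. The cubic nonlinearity is logarithmically enhanced at the caustic and forces the envelope to vanish there. Brown and Stewartson [11] found the analogous effect, by formal methods, at the center of concentric rolls. In our problem it decouples left- and right-handed rolls at the core, so that one family can suppress the other. The caustic also makes a leading order contribution to the angular velocity.

Section 2 describes the model and the limit considered. Section 3 sets out the method. Section 4 contains the results and their proofs, and Section 5 discusses their scope. The lemmas of Section 3 are proved in the Appendix.

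## 2. The model equation in a large circular cell

In the disk $r<R$, the model of [3] is

$$\partial_t\psi+g_m\mathbf U\cdot\nabla\psi=[\epsilon-(\nabla^2+1)^2]\psi-g_2\psi^2-\psi^3+f(r),\tag{1}$$

$$[\partial_t-Pr(\nabla^2-c^2)]\nabla^2\xi=[\nabla(\nabla^2\psi)\times\nabla\psi]\cdot\hat e_z .\tag{2}$$

Here $\mathbf U=(\partial_y\xi,-\partial_x\xi)$, the forcing $f$ is smooth, and $\psi=\partial_r\psi=\xi=\partial_r\xi=0$ at $r=R$. We write $\langle\cdot\rangle$ for the average over the disk, and $\|v\|_k=\langle|v|^k\rangle^{1/k}$.

Fix $Pr>0$, $c>0$, real numbers $g_m,\gamma,\mu$, and $\kappa\in(0,1)$ with $1/\kappa$ not an integer. We take

$$R=\frac m\kappa,\qquad \epsilon=\frac{\mu}{R^2},\qquad g_2=\frac\gamma R,\qquad \|f\|_2=o(R^{-3}).\tag{3}$$

The ratio $g_2^2/\epsilon$, which governs the competition between hexagons and rolls, is thus arbitrary. Limits refer to $m\to\infty$, and $\lesssim$ denotes an inequality up to a constant independent of $m$.

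Set $\Psi=R\psi$, $\mathbf u=R^3\mathbf U$, $D=R(\nabla^2+1)$ and $W=D\Psi$. The model becomes

$$R^2\partial_t\Psi+\frac{g_m}{R}\mathbf u\cdot\nabla\Psi=\mu\Psi-D^2\Psi-\gamma\Psi^2-\Psi^3+R^3f,\tag{4}$$

$$\partial_t\mathbf u+Pr(c^2-\nabla^2)\mathbf u+\nabla\Pi=-W\nabla\Psi,\qquad \nabla\cdot\mathbf u=0,\tag{5}$$

with a pressure $\Pi$, and $\mathbf u=0$ at the wall.

Let $s=r/R$, $x=\sqrt{s^2-\kappa^2}$ and $L=\sqrt{1-\kappa^2}$. The envelope of the spiral will be the positive solution of

$$4B''+\mu B-\frac{3B^3}{x}=0,\qquad B(0)=B(L)=0.\tag{6}$$

For $\mu>\mu_c=4\pi^2/L^2$, such a solution is obtained by minimizing $\int_0^L(2B'^2-\frac\mu2B^2+\frac34B^4/x)\,dx$ over $H_0^1$. Since $B^2/x$ is bounded, $B\in C^1[0,L]$ and $B'(0)>0$. Uniqueness is shown in Section 4.4.

In terms of the Hankel function, define

$$\Psi_s=\sqrt{2\pi R}\;B(x)\,\mathrm{Re}\big[H^{(1)}_m(r)e^{im\theta}\big]\quad(r>m),\qquad \Psi_s=0\quad(r\le m).\tag{7}$$

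For fixed $s>\kappa$,

$$\Psi_s=\frac{2B(x)}{\sqrt x}\cos\Big(\sqrt{r^2-m^2}-m\arccos\frac mr+m\theta-\frac\pi4\Big)+O(R^{-1}).$$

This is an $m$-armed spiral with a quiescent core. Each arm makes $(L/\kappa-\arccos\kappa)/2\pi$ turns, which is arbitrarily many for small $\kappa$.

## 3. Analytical method

Let $H$ be the space of real functions in $H^2_0$ of the disk that are invariant under rotation by $2\pi/m$, with $\|v\|_H=\|Dv\|_2$. Let $K$ be the integer part of $1/\kappa$. The harmonics $e^{ijm\theta}$ with $|j|>K$ are strongly damped, and we denote their contribution to $v$ by $v_{\rm hi}$.

For $0\le j\le K$, put

$$h_j=p_j+iq_j=\sqrt{\pi R/2}\,H^{(1)}_{jm}(r),\qquad e_j=(|s^2-j^2\kappa^2|+\eta_j^2)^{-1/4},$$

where $\eta_0=R^{-1}$ and $\eta_j=R^{-1/3}$ for $j\ge1$. The weight $e_j$ measures the focusing of the $j$th harmonic at its caustic $s=j\kappa$. With $e=\sum_je_j$ and $\ell=\log R$, direct integration gives

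$$\|e\|_k\lesssim1\ \ (k<4),\qquad \|e\|_4^4\lesssim\ell,\qquad \|e\|_k\lesssim R^{1/2-2/k}\ \ (4<k\le\infty).\tag{8}$$

The caustics are distinct, so $e_je_l\lesssim e$ for $j\ne l$.

Let $z_j$ be $p_j$ multiplied by a fixed smooth cutoff in $s$, equal to 1 on a neighborhood of $[0,K\kappa]$ and to 0 near $s=1$. The Bessel estimates in the Appendix give

$$|z_j|+|\nabla(z_je^{ijm\theta})|\lesssim e_j,\qquad \|D(z_je^{ijm\theta})\|_2\lesssim1,\qquad \Lambda_j:=\langle z_j^4\rangle\asymp\ell .$$

The first two lemmas isolate the part of a field that concentrates on the caustics.

**Lemma 1.** Let $0\le j\le K$, and let $D(y(r)e^{ijm\theta})=F(r)e^{ijm\theta}$ with $y$ bounded at the origin. Then $y=\beta p_j+\mathcal GF$, where $|\beta|\lesssim\|y\|_2+\|\mathcal GF\|_2$ and $\mathcal G$ is a real linear operator satisfying

$$|\mathcal GF|\lesssim\|F\|_2,\qquad |\mathcal GF|\lesssim e_j^{2/3}\|F\|_{3/2},\qquad |\mathcal GF|\lesssim e_j\ell\ \text{ if }|F|\le e^3 .$$

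**Lemma 2.** Every $v\in H$ can be written as

$$v=\rho+\sum_{j=0}^KZ_j,\qquad Z_j=\beta_jz_je^{ijm\theta}+\text{c.c.},$$

with $\beta_0$ real, so that for every finite $k$

$$|\beta_j|+\|\rho\|_\infty+\|\nabla\rho\|_k+\|v_{\rm hi}\|_\infty+R\|v_{\rm hi}\|_2\lesssim\|v\|_H .$$

If $v$ vanishes near all the caustics, then all $\beta_j$ can be taken to be zero. If $\mathbf u$ vanishes at the wall and $\|\mathbf u\|_*^2=\|\mathbf u\|_2^2+\|\nabla\mathbf u\|_2^2$, then

$$\|\mathbf u\cdot\nabla v\|_2\lesssim R^{1/2}\|v\|_H\|\mathbf u\|_* .\tag{9}$$

The factor $R^{1/2}$ improves to $R^{1/6}$ if $v$ has no axisymmetric part.

In particular, $\|v\|_3+\|\nabla v\|_3\lesssim\|v\|_H$ and $\|\nabla v\|_{12}\lesssim R^{1/3}\|v\|_H$.

We next introduce slowly varying amplitudes. For $|j|\le K$, let $x_j=\sqrt{s^2-j^2\kappa^2}$ and $L_j=\sqrt{1-j^2\kappa^2}$. A *profile* $a=(a_j)$ is a family of complex functions on the intervals $(0,L_j)$. Define

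$$[a]=\sum_{|j|\le K}a_j(x_j)\,h_{|j|}\,e^{ijm\theta}+\text{c.c.},\qquad (a,b)=4\,\mathrm{Re}\sum_j\int_0^{L_j}a_j\bar b_j\,dx_j ,$$

where the $j$th term of $[a]$ is zero for $s<|j|\kappa$. A single function such as $B$ stands for the profile with that function in position $j=1$, so that $\Psi_s=[B]$.

Since $|h_j|\lesssim x_j^{-1/2}$ and $s\,ds=x_j\,dx_j$, we have $\|[a]\|_2\lesssim\|a\|_{L^2}$. If $a(0)=0$, then also $\|[a]\|_\infty\lesssim\|a'\|_{L^2}$. For $b\in C_c^\infty$, Debye's expansion gives

$$D[b]=[2ib']+O(R^{-1}),\qquad D^2[b]=[-4b'']+O(R^{-1}).\tag{10}$$

**Lemma 3.** Any sequence $v_m$ bounded in $H$ has a subsequence with a profile $a\in H^1$, $a_j(L_j)=0$, in the following sense:

$$\|v_m-[a]\|_3\to0,\qquad \langle Dv_m\,D[b]\rangle\to4(a',b')\quad(b\in C_c^\infty).$$

If $\|v_m\|_4$ is also bounded, then $a_j(0)=0$ for all $j$.

**Lemma 4.** For $a,b\in L^2$, $\langle[a][b]\rangle\to(a,b)$. For bounded $a,b$, $\langle[a]^2[b]\rangle\to0$. For $a\in H_0^1$ and $b\in L^2$, $\langle[a]^3[b]\rangle\to(N(a),b)$, where

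$$N(a)_j=3\Big(\frac{|a_j|^2}{x_j}+2\sum_{l\ne j}\frac{|a_l|^2}{x_l}\Big)a_j ,$$

all terms being evaluated at the same radius $s$.

Finally we treat the mean flow. For a pattern that depends on $\theta-\omega t$, the derivative $\partial_t$ in (5) becomes $-\omega\partial_\theta$, acting on polar components. Let $A_\omega$ map the right hand side of (5) to $\mathbf u$.

On the unit disk, the no-slip Stokes problem $\lambda\mathbf u-\nabla^2\mathbf u+\nabla\Pi=\mathbf F$ satisfies $\lambda\|\mathbf u\|_k+\lambda^{1/2}\|\nabla\mathbf u\|_k\le C_k\|\mathbf F\|_k$ for $\lambda\ge1$ and $1<k<\infty$ [12]. We rescale this estimate with $\lambda=c^2R^2$. Since $|\partial_\theta\mathbf u|\le R|\nabla\mathbf u|+|\mathbf u|$, a Neumann series then gives, for $|\omega|,|\omega'|\le R^{-2}$,

$$\|A_\omega\mathbf F\|_k+\|\nabla A_\omega\mathbf F\|_k\lesssim\|\mathbf F\|_k,\qquad \|(A_\omega-A_{\omega'})\mathbf F\|_k\lesssim R|\omega-\omega'|\,\|\mathbf F\|_k .\tag{11}$$

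## 4. Analytical results

### 4.1 Existence of rigidly rotating spirals

**Theorem 1.** There is a set $\Sigma\subset(\mu_c,\infty)$, depending only on $\kappa$ and without accumulation points in that interval, with the following property. If $\mu>\mu_c$ and $\mu\notin\Sigma$, then for all sufficiently large $m$, Eqs. (1)–(3) have a smooth solution

$$\psi=R^{-1}\Psi(r,\theta-\omega t),\qquad \xi=\xi(r,\theta-\omega t).$$

The difference $\Psi-\Psi_s$ tends to zero in mean square, and uniformly on closed sets of $s$ that avoid $0,\kappa,\dots,K\kappa$. Moreover,

$$\lim_{m\to\infty}R^4\omega=-\frac{g_m}{Pr\,c^2}\;\frac{\displaystyle\frac{8B'(0)^2}{3\kappa}+\kappa\int_0^L\frac{(\kappa^2+3x^2)B^4}{x^2(\kappa^2+x^2)^2}\,dx}{\displaystyle\int_0^LB^2\,dx}.\tag{12}$$

In particular, the spiral rotates whenever $g_m\neq0$.

We prove existence here, and Eq. (12) in Section 4.2.

*The exceptional set.* Let $V(s)=B^2/x$ for $s>\kappa$, and $V=0$ otherwise. The operator $M=-4\partial^2-\mu+N'(B)$, with Dirichlet conditions, is diagonal. Its potential is $9V$ on $\mathrm{Re}\,a_1$, $3V$ on $\mathrm{Im}\,a_1$, and $6V$ on every other $a_j$.

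By (6), the block with potential $3V$ has ground state $B$ and lowest eigenvalue zero. The blocks for $\mathrm{Re}\,a_1$ and $a_{-1}$ are therefore positive. By the implicit function theorem, $V\in L^\infty$ depends analytically on $\mu$, and so do the simple eigenvalues of the remaining blocks.

None of these eigenvalues vanishes identically. For $|j|\ge2$ they are positive near $\mu_c$, because $L_j<L$. For $j=0$, the $n$th eigenvalue is at most $4\pi^2n^2/\kappa^2-\mu$, because $V=0$ in the core, and so it is negative for large $\mu$. On a bounded interval of $\mu$, only finitely many eigenvalues can vanish.

Let $\Sigma$ be the set of their zeros. For $\mu\notin\Sigma$, the kernel of $M$ is spanned by the rotation mode $iB$.

*An approximate solution.* Choose real $B_m\in C_c^\infty(0,L)$ tending to $B$ in $H^1_0$, slowly enough that $\Psi_0=[B_m]$ satisfies $\|D\Psi_0-[2iB']\|_2\to0$. This is possible by (10). Then $\Psi_0-\Psi_s\to0$ uniformly, and $\|\nabla\Psi_0\|_k\lesssim1$ by Lemma 2. Define the residual

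$$\mathcal R(\zeta)=\langle D\Psi_0\,D\zeta\rangle+\langle(\Psi_0^3-\mu\Psi_0)\zeta\rangle .$$

If $\zeta_m$ is bounded in $H$ and has profile $a$, then Lemmas 3 and 4 and Eq. (6) give

$$\mathcal R(\zeta_m)\to4(B',a')+4(B'',a)=-16B'(0)\,\mathrm{Re}\,a_1(0).\tag{13}$$

*Elimination of the flow and the frequency.* Let $\Psi=\Psi_0+v$ with $\|v\|_H\le\delta$, where $\delta$ is small and fixed. Then $\|\Psi_\theta\|_2\asymp R$. We determine $\mathbf u$ and $\omega$ from

$$\mathbf u=-A_\omega(W\nabla\Psi),\qquad \omega R^3\langle\Psi_\theta^2\rangle=g_m\langle\Psi_\theta\,\mathbf u\cdot\nabla\Psi\rangle .\tag{14}$$

By (11) and Hölder's inequality,

$$\|\mathbf u\|_{12/7}\lesssim\|W\|_2\|\nabla\Psi\|_{12}\lesssim R^{1/3},\qquad \|\mathbf u\cdot\nabla\Psi\|_{3/2}\lesssim R^{2/3}.$$

Thus (14) is a fixed point equation for $\omega\in[-R^{-2},R^{-2}]$, with values $O(R^{-10/3})$ and Lipschitz constant $O(R^{-7/3})$. It has a unique solution, which is continuous in $v$. The function

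$$T(\Psi)=R^2\omega\Psi_\theta-g_mR^{-1}\mathbf u\cdot\nabla\Psi+R^3f$$

therefore satisfies $\|T\|_{3/2}\to0$, uniformly in $v$. Lemmas 3 and 4 also give $\langle\Psi^2\zeta\rangle\to0$ uniformly on bounded sets of $H$. Hence

$$\langle(\gamma\Psi^2-T)\zeta\rangle=o(1)\,\|\zeta\|_H .\tag{15}$$

*A degree argument.* Let $\chi=\partial_\theta\Psi_0/R=\kappa[iB_m]$ and $H_\perp=\{v\in H:\langle v\chi\rangle=0\}$. For $0\le\lambda\le1$, we seek $v\in H_\perp$ such that, for all $\zeta\in H_\perp$,

$$\langle Dv\,D\zeta\rangle+\langle(v^3+3\Psi_0^2v-\mu v)\zeta\rangle+\lambda\big\{\mathcal R(\zeta)+\langle(3\Psi_0v^2+\gamma\Psi^2-T)\zeta\rangle\big\}=0.\tag{16}$$

For each $m$, the left side defines a compact perturbation of the identity on the ball $\|v\|_H\le\delta$. At $\lambda=0$ this map is odd.

We claim that, for small $\delta$ and large $m$, there is no solution with $\|v\|_H=\delta$. Otherwise, take a sequence of such solutions with profile $a$. The choice $\zeta=v$ gives

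$$\delta^2+\|v\|_4^4\le\mu\|v\|_2^2+C\delta^3+|\mathcal R(v)|+o(1).$$

So $\|v\|_4$ is bounded. By Lemma 3, $a(0)=0$, and then $\mathcal R(v)\to0$ by (13). It follows that

$$\delta^2\le\mu(a,a)+C\delta^3.\tag{17}$$

Next let $b\in C_c^\infty$, and take for $\zeta$ the field $[b]$ minus its $L^2$ projection on $\chi$. Then $\|\zeta\|_\infty\lesssim\|b\|_{H^1}$ and $\mathcal R(\zeta)\to0$. We pass to the limit in (16), using the polarized form of Lemma 4, the identity $M(iB)=0$, and $\|v\|_3\lesssim\delta$. The result is

$$|(Ma,b)|\le C\delta^2\|b\|_{H^1}.$$

Since $(a,iB)=0$ and $\mu\notin\Sigma$, this implies $\|a\|_{H^1}\le C\delta^2$. That contradicts (17) for small $\delta$, and the claim follows.

By Borsuk's theorem, an odd compact perturbation of the identity with no zero on the boundary of a ball has odd Leray–Schauder degree [13]. By homotopy invariance, (16) has a solution at $\lambda=1$ with $\|v\|_H<\delta$. As $\delta$ is arbitrarily small, we may choose solutions with $\|v\|_H\to0$.

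*Removal of the constraint.* All terms have $m$-fold symmetry, so for some constant $\nu$,

$$D^2\Psi-\mu\Psi+\gamma\Psi^2+\Psi^3-T=\nu\chi .$$

Elliptic regularity gives $\Psi\in W^{4,3/2}$, and then smoothness of $\Psi$ and $\mathbf u$. Multiply by $\Psi_\theta$ and average. The potential terms and the forcing drop out by rotational invariance, and the rest of $T$ drops out by (14). Since $\langle\chi\Psi_\theta\rangle/R\to\kappa^2(B,B)>0$, we obtain $\nu=0$.

Thus (4) and (5) hold. The stated convergence to $\Psi_s$ follows from Lemma 2.

### 4.2 Angular velocity of the spiral

Apply Lemma 2 to $v$, and write $\Psi=P+\sum_jZ_j$ with $P=\Psi_0+\rho$. The quantities $\beta_j$, $\|\rho\|_\infty$ and $\|\nabla\rho\|_6$ tend to zero. Nevertheless, $Z_1$ contributes to $\omega$ at leading order.

*Amplitude at the caustics.* Test the equation for $\Psi$ with $\zeta=bz_je^{ijm\theta}+\text{c.c.}$, where $b$ is a constant. By (15) and $\|v\|_H\to0$,

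$$\langle(\Psi^3-\Psi_0^3)\zeta\rangle+\mathcal R(\zeta)\to0 .$$

Apart from $Z_j^3\zeta$, every term in the first average is bounded by $o(1)e^3$, and is negligible by (8). For $j\ge1$ we have $\langle Z_j^3\zeta\rangle=6\Lambda_j|\beta_j|^2\mathrm{Re}(\beta_j\bar b)$. For $j=0$ the same formula holds with 16 in place of 6. The profile of $\zeta$ has $a_1(0)=\delta_{j1}b/2$, so (13) yields

$$\Lambda_1|\beta_1|^2\beta_1\to\tfrac43B'(0),\qquad \Lambda_j|\beta_j|^3\to0\quad(j\ne1).\tag{18}$$

In particular, $|\beta_1|\asymp\ell^{-1/3}$ and $\beta_1/|\beta_1|\to1$.

*Bounds on the force and the flow.* The equation for $\Psi$ can now be written as

$$DW=-\sum_jZ_j^3+Q,\qquad \|Q\|_{3/2}\lesssim1,\qquad |Z_j|^3\lesssim e^3/\ell .\tag{19}$$

Since $\|W\|_2\lesssim1$, Lemma 1 gives $|W-W_{\rm hi}|\lesssim e$. Also $\|DW\|_{3/2}\lesssim R^{1/6}$ by (8), and $\|\Psi_{\rm hi}\|_3\lesssim R^{-2/3}\|W_{\rm hi}\|_2$ by Lemma 2. Testing (19) with $\Psi_{\rm hi}$ therefore gives $\|W_{\rm hi}\|_2\lesssim R^{-1/2}$.

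The force $(W-W_{\rm hi})\nabla\Psi$ is $O(1)$ in $L^{3/2}$ and $O(\ell^{1/6})$ in $L^2$. The flow driven by $W_{\rm hi}\nabla\Psi$ is $O(1)$ in $\|\cdot\|_*$, by (9) and the energy identity for (5). With (11) we obtain

$$\|\mathbf u\|_{3/2}\lesssim1,\qquad \|\mathbf u\|_*\lesssim\ell^{1/6}.\tag{20}$$

*Reduction to the axisymmetric flow.* For a single harmonic $\phi=y(r)e^{im\theta}+\text{c.c.}$, direct calculation gives

$$R^{-1}\phi_\theta\nabla\phi=\frac{2\kappa^2}{s}|y|^2\,\hat e_\theta+\text{a gradient}.$$

Gradients are orthogonal to $\mathbf u$. We apply this identity to $\Psi_0$ and to $Z_1$. The other terms of $R^{-1}\Psi_\theta\nabla\Psi$ are of three kinds:

- Products of $\rho$ with $\rho$ or $\Psi_0$ are $o(1)$ in $L^3$.
- Products of $Z_j$ with $P$, or with $Z_l$ for $l\ne j$, are $O(\ell^{-1/3})$ in $L^2$.
- Products of $Z_j$ with itself, for $j\ne1$, are $o(\ell^{-1/6})$ in $L^2$, by (18).

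By (20), none of these contributes in the limit. Hence

$$R^{-1}\langle\Psi_\theta\,\mathbf u\cdot\nabla\Psi\rangle=\langle\mathbf u\cdot\mathbf G\rangle+o(1),\qquad \mathbf G=\frac{2\kappa^2}{s}\big(V+|\beta_1|^2z_1^2\big)\hat e_\theta .\tag{21}$$

We now test (5) with $\mathbf G$. The pressure and the rotation term drop out, because $\mathbf G$ is axisymmetric and azimuthal.

The viscous term is also negligible. We have $|\nabla(z_1^2\hat e_\theta/s)|\lesssim1$ by (A1) below, so the second part of $\mathbf G$ contributes $O(\ell^{1/6-2/3})$ to it. For the first part, approximate $V$ uniformly by functions in $C_c^\infty(\kappa,1)$, whose gradients are $O(1/R)$. The approximation error is uniformly small, since $\mathbf u$ and $W\nabla\Psi$ are bounded in $L^1$. Therefore

$$Pr\,c^2\langle\mathbf u\cdot\mathbf G\rangle=-2\kappa^2(I_1+I_2)+o(1),\tag{22}$$

where

$$I_1=R^{-1}\langle s^{-2}VW\Psi_\theta\rangle,\qquad I_2=R^{-1}|\beta_1|^2\langle s^{-2}z_1^2W\Psi_\theta\rangle .$$

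*Contribution of the arms.* Both $W-[2iB']$ and $\Psi_\theta/R-\kappa[iB]$ tend to zero in $L^2$. Lemma 4 and an integration by parts give

$$I_1\to8\kappa\int_0^L\frac{B^3B'}{x(\kappa^2+x^2)}\,dx=2\kappa\int_0^L\frac{(\kappa^2+3x^2)B^4}{x^2(\kappa^2+x^2)^2}\,dx .\tag{23}$$

*Contribution of the caustic.* Replacing $\Psi_\theta$ by $\partial_\theta Z_1$ changes $I_2$ by at most a constant times

$$|\beta_1|^2\Big\langle e_1^2\,(e+|W_{\rm hi}|)\Big(|\nabla P|+\sum_{l\ne1}e_l\Big)\Big\rangle\lesssim|\beta_1|^2 .$$

Here we used (8), $\|\nabla P\|_6\lesssim1$ and $e_1^2\le R^{1/3}$. Let $W_1$ be the coefficient of $e^{im\theta}$ in $W$, and let $Y=\mathrm{Im}(W_1\bar\beta_1)/|\beta_1|$. Averaging over $\theta$ gives

$$I_2=2\kappa|\beta_1|^3\langle s^{-2}z_1^3Y\rangle+o(1).$$

The coefficient of $e^{im\theta}$ in $\sum_jZ_j^3$ is $3|\beta_1|^2\beta_1z_1^3$. This is a real multiple of $\beta_1$, so it cancels from the equation for $Y$ obtained from (19). Lemma 1 then gives

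$$Y=\sigma p_1+O(e_1^{2/3}),\qquad \sigma=O(1).$$

To identify $\sigma$, note that $Y-2B'p_1\to0$ in $L^2$ on $s>\kappa$. On the ring $0<x<d$, the limiting squared norm of $p_1$ is $d$, while that of $e_1^{2/3}$ is $O(d^{4/3})$. Hence

$$\limsup|\sigma-2B'(0)|\lesssim d^{1/6}+\sup_{x<d}|B'(x)-B'(0)| .$$

Letting $d\to0$ shows that $\sigma\to2B'(0)$.

Since $\langle e_1^{11/3}\rangle$ and $(s^{-2}-\kappa^{-2})z_1^4$ are bounded, $\langle s^{-2}z_1^3Y\rangle=\sigma\Lambda_1/\kappa^2+O(1)$. With (18), this gives

$$I_2\to\frac{16B'(0)^2}{3\kappa}.\tag{24}$$

Finally, $\langle\Psi_\theta^2\rangle/R^2\to4\kappa^2\int_0^LB^2dx$. Substituting (21)–(24) into (14) yields (12). ∎

For $g_m>0$ the crests drift inward. As $\mu\downarrow\mu_c$, the envelope becomes a small multiple of $\sin(\pi x/L)$. The caustic term then dominates (12), whose right side tends to $-16\pi^2g_m/(3Pr\,c^2\kappa L^3)$. A calculation based on the outer envelope alone would give zero in this limit.

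### 4.3 Transition from a cellular pattern to a spiral

We now take $g_2=f=0$. Call a field *alternating* if $\Psi(r,\theta+\pi/m)=-\Psi(r,\theta)$. The evolution preserves this property when the mean flow starts from rest. Alternating fields contain only odd $j$, and the class favors neither handedness. Define

$$E(\Psi)=\big\langle\tfrac12(D\Psi)^2-\tfrac\mu2\Psi^2+\tfrac14\Psi^4\big\rangle,\qquad E_s=-3\int_0^L\frac{B^4}{x}\,dx,$$

$$\mu_*=\frac{4\pi^2}{\max(L^2/4,\;1-9\kappa^2)}>\mu_c .$$

**Theorem 2.** Let $\mu_c<\mu<\mu_*$ and $\eta,\delta>0$. There is a constant $\tau_0$ such that the following holds for all sufficiently large $m$. If the initial field $\Psi\in H$ is alternating, with $E\le\frac23E_s-\eta$ and $\mathbf u=0$, then

$$\min_{\pm,\,\varphi}\|\Psi(t)-\Psi_s(r,\pm\theta-\varphi)\|_2\le\delta\qquad\text{for all }t\ge\tau_0R^2 .$$

The threshold $\frac23E_s$ cannot be raised.

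*Proof.* We first classify the critical points, on $H^1_0$ profiles with odd $j$, of

$$E_\infty(a)=2(a',a')-\tfrac\mu2(a,a)+\tfrac14(N(a),a).$$

At a critical point, each $a_j$ solves a Dirichlet eigenvalue problem with eigenvalue $\mu$ and a bounded nonnegative potential. For $|j|\ge3$ we have $\mu<4\pi^2/L_j^2$, so $a_j=0$. For $j=\pm1$ the second eigenvalue is at least $4\mu_c>\mu$. Each of $a_{\pm1}$ is therefore either zero or a constant phase times a positive ground state $A_\pm$.

If only one is nonzero, its modulus is $B$ and $E_\infty=E_s$. If both are nonzero, then $w=A_+-A_-$ satisfies

$$-4w''+\frac3x(A_+^2-A_+A_-+A_-^2)\,w=\mu w .$$

This potential is nonnegative, and strictly smaller than $3(A_+^2+2A_-^2)/x$, for which $\mu$ is the lowest eigenvalue. Its first eigenvalue is thus below $\mu$, and its second is above $\mu$. Hence $w=0$, so $A_\pm=B/\sqrt3$ and $E_\infty=\frac23E_s$.

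The critical values are therefore $0$, $\frac23E_s$ and $E_s$. Since $E_\infty$ is coercive and weakly lower semicontinuous, its minimizers are exactly the spirals.

Next consider alternating fields $\Psi_m$ with $E\le0$. They are bounded in $H$ and in $L^4$, so a subsequence has a profile $a\in H_0^1$. By convexity and Lemmas 3 and 4,

$$\liminf\|\Psi_m\|_H^2\ge4(a',a'),\qquad \liminf\|\Psi_m\|_4^4\ge(N(a),a).\tag{25}$$

This has two consequences.

(i) If $\limsup E(\Psi_m)\le E_s$, then $a$ is a spiral profile. So there is $\eta'>0$ such that, for large $m$, the bound $E\le E_s+\eta'$ places $\Psi$ within $\delta$ of a spiral. We may take $\eta'<\min(\eta,|E_s|/6)$.

(ii) Suppose that $E'(\Psi_m)=D^2\Psi_m-\mu\Psi_m+\Psi_m^3$ tends to zero in $L^2$. Testing with $[b]$ shows that $a$ is a critical point. Testing with $\Psi_m$ then gives

$$\|\Psi_m\|_H^2+\|\Psi_m\|_4^4\to\mu(a,a)=4(a',a')+(N(a),a).$$

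By (25) the two terms converge separately, so $E(\Psi_m)$ tends to a critical value.

We turn to the dynamics, with $\tau=t/R^2$. While $E\le0$, Eqs. (4), (5) and the improved form of (9) give, for some $c_1>0$,

$$\frac{dE}{d\tau}\le-\tfrac12\|E'\|_2^2+CR^{-5/3}\|\mathbf u\|_*^2,\qquad \frac{d}{dt}\|\mathbf u\|_2^2\le-2c_1\|\mathbf u\|_*^2+CR^{1/3}.$$

For large $m$, the quantity $\mathcal F=E+R^{-3}\|\mathbf u\|_2^2$ therefore obeys

$$\frac{d\mathcal F}{d\tau}\le-\tfrac12\|E'\|_2^2-c_1R^{-1}\|\mathbf u\|_*^2+CR^{-2/3}.\tag{26}$$

There is $k>0$ such that, for large $m$, the right side of (26) is at most $-k$ whenever

$$E_s+\eta'\le\mathcal F\le\tfrac23E_s-\eta' .$$

Otherwise, some sequence of states in this range would have $\|E'\|_2\to0$ and $\mathcal F-E\to0$, contradicting (ii).

Hence $\mathcal F$ never leaves this range upward. It is at most $E_s+\eta'$ by the time $\tau_0=|E_s|/k$, and remains so afterwards. The resulting bounds on $\Psi$ in $H^2$ and on $\mathbf u$ in $L^2$ also continue the solution for all time. Statement (i) now gives the conclusion.

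For sharpness, take the initial field $[a]$ with $a_1=\sqrt{2/3}\,B_m\cos\alpha$, $a_{-1}=\sqrt{2/3}\,B_m\sin\alpha$, and the other components zero. Its energy tends to

$$\big(\tfrac23+\tfrac29\cos^22\alpha\big)E_s .$$

At $\alpha=\pi/4$ this is a mirror-symmetric cellular pattern with limiting energy $\frac23E_s$. It stays mirror-symmetric, so it never approaches a spiral. ∎

The last formula also shows that any fixed imbalance between the two families of rolls, however small, takes the cellular pattern to a spiral when $m$ is large.

### 4.4 Dependence of the heat current on the number of arms

As in [3], the convective current is measured by $J=\langle\psi^2\rangle$.

**Corollary.** For the spirals of Theorem 1, $R^2J\to4\int_0^LB^2dx$. At fixed $\mu$, this limit is strictly decreasing in $\kappa=m/R$.

*Proof.* The limit follows from Lemma 4. Let $B$ and $\tilde B$ be positive solutions of (6) on intervals of lengths $L\le\tilde L$. Suppose that $B>\tilde B$ on a maximal interval $(x_-,x_+)$. Then

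$$4\big[\tilde BB'-B\tilde B'\big]_{x_-}^{x_+}=3\int_{x_-}^{x_+}\frac{B\tilde B(B^2-\tilde B^2)}{x}\,dx>0 .$$

But $B=\tilde B$ at both ends, with $(B-\tilde B)'\ge0$ at $x_-$ and $(B-\tilde B)'\le0$ at $x_+$. So the left side is not positive, a contradiction.

Hence $B\le\tilde B$. For $L=\tilde L$ this proves uniqueness. For $L<\tilde L$ it gives $\int B^2<\int\tilde B^2$, and $L$ decreases with $\kappa$. ∎

## 5. Conclusions

The GSH model has exact rotating spirals for any fixed nonzero mean flow coupling. To leading order, their shape, angular velocity and heat current are all determined by the scalar problem (6). Of the three ingredients found essential in [3], only the mean flow is needed for these solutions, and it is needed only for the rotation: Eq. (14) gives $\omega=0$ when $g_m=0$. The handedness comes from competition between two families of rolls.

The results are asymptotic, and we have no explicit bound on the required number of arms. They do not cover the spirals with one to three arms and outer dislocations that are observed farther from onset [2,3,6]. Those rotate by the different mechanism of [5], and in [7] their crests move outward. Theorem 2 proves trapping near a spiral within the alternating class. It does not prove convergence to exact rigid rotation, or stability against perturbations that break the symmetry.

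It would be useful to determine whether stronger sidewall forcing provides such stability, and whether these solutions persist down to a small number of arms.

## Appendix

We use the standard uniform Airy and Debye approximations of Bessel functions [14]. For $n=jm$ with $1\le j\le K$, let

$$X=\exp\int_r^n\sqrt{n^2/t^2-1}\,dt\quad(r<n),\qquad X=1\quad(r\ge n).$$

The Airy approximation gives, for $0<r\le R$,

$$|p_j|\lesssim\frac{e_j}{X},\qquad |q_j|\lesssim e_jX,\qquad \Big|\frac{dp_j}{dr}\Big|\lesssim\frac1{s\,e_jX}.\tag{A1}$$

The factor $1/X$ absorbs any fixed negative power of $s$. For $j=0$, we have $|p_0|\lesssim e_0$ and $|q_0|\lesssim e_0(1+\log_+(1/r))$. The gradient of $J_n(r)e^{in\theta}$ is expressed through $J_{n\pm1}$, which obey the same bounds.

On compact subsets of $s>j\kappa$,

$$h_j=x_j^{-1/2}e^{iR\Phi_j(s)-i\pi/4}+O(R^{-1}),\qquad \frac{dh_j}{dr}=i\Phi_j'h_j+O(R^{-1}),\qquad \Phi_j'=\frac{x_j}s .\tag{A2}$$

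These relations and Bessel's equation give (10). The first approximation has small relative error throughout $x_j\gg\eta_j$, which gives $\Lambda_j\asymp\ell$.

*Proof of Lemma 1.* The Wronskian of $p_j$ and $q_j$ with respect to $r$ is $1/s$. Variation of constants gives $y=\beta p_j+\mathcal GF$, with

$$\mathcal GF=q_j(s)\int_0^sp_jF\,s'ds'-p_j(s)\int_{j\kappa}^sq_jF\,s'ds' .\tag{A3}$$

Let $j\ge1$. Put $I_s=[j\kappa,s]$ for $s>j\kappa$, and $I_s=\{s\}$ otherwise. Over an interval of length $d$ in $r<n$, $\log X$ decreases by at least a constant times $d^{3/2}n^{-1/2}$. By (A1), the kernel in (A3) is therefore bounded by a constant times

$$e_j(s)\,e_j(s')\exp\big[-c_2\,\mathrm{dist}(s',I_s)/\eta_j^2\big],\qquad c_2>0.$$

For $k<4$, the integral of $e_j^k\,s'ds'$ over $I_s$ is $O(e_j(s)^{k-4})$. The exponential tails add $O(\eta_j^{2-k/2})$, which satisfies the same bound. Hölder's inequality with $k=2$ and $k=3$ gives the first two estimates, and (8) gives the third.

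For $j=0$ the kernel is supported in $s'<s$. The extra logarithm occurs only for $Rs'<1$ and does not change these integrals. The bound on $\beta$ follows from $\|p_j\|_2\asymp1$. ∎

The same calculation shows that

$$|\mathcal GF|\lesssim e_j\eta_j^{1/2}\|F\|_2\quad(s<j\kappa),\qquad \Big|\int_0^{j\kappa}p_jF\,s\,ds\Big|\lesssim\eta_j^{1/2}\|F\|_2 .\tag{A4}$$

*Proof of Lemma 2.* Apply Lemma 1 to each harmonic with $0\le j\le K$. Since $p_j-z_j$ is bounded, this bounds $\beta_j$ and the low harmonics of $\rho$.

For the high harmonics, the angular derivative alone gives $\|\nabla v_{\rm hi}\|_2\ge(K+1)\kappa\|v_{\rm hi}\|_2$, and $(K+1)\kappa>1$. Hence

$$\|v_{\rm hi}\|_2+\|\nabla^2v_{\rm hi}\|_2\lesssim R^{-1}\|v\|_H .$$

The extension of $v_{\rm hi}$ by zero thus has ordinary $H^2(\mathbb R^2)$ norm $O(\|v\|_H)$, which bounds its supremum.

If $v$ vanishes near the caustics, evaluate its $j$th harmonic at $s=j\kappa$. There $p_j\asymp\max e_j$, so $\|Z_j\|_\infty\lesssim\|v\|_H$, and $Z_j$ can be absorbed in $\rho$.

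In either case, $(\nabla^2+1)\rho$ has ordinary $L^2(\mathbb R^2)$ norm $O(\|v\|_H)$. Interior elliptic estimates then bound $\rho$ in $H^2$, and so $\nabla\rho$ in $L^k$, uniformly on all unit squares. Averaging gives the bound on $\|\nabla\rho\|_k$.

To obtain (9), use $H^1\subset L^4$ on each square for the term $\mathbf u\cdot\nabla\rho$. For the other terms use $\max e_0=R^{1/2}$, and $\max e_j=R^{1/6}$ for $j\ge1$. ∎

*Proof of Lemma 3.* For $s>j\kappa$, Eq. (A3) writes the $j$th harmonic of $v_m$ as $\alpha_1p_j+\alpha_2q_j$, where

$$\frac{d\alpha_1}{dx_j}=-x_jq_jF,\qquad \frac{d\alpha_2}{dx_j}=x_jp_jF .$$

Since $|h_j|\lesssim x_j^{-1/2}$, both coefficients are bounded in $H^1(0,L_j)$. The two wall conditions make both vanish at $L_j$. Along a subsequence they converge uniformly, and weakly in $H^1$. Their limits define

$$a_j=\tfrac12(\alpha_1-i\alpha_2),\qquad \bar a_{-j}=\tfrac12(\alpha_1+i\alpha_2).$$

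For $s<j\kappa$ the harmonic tends to zero, by (A1) and (A4). It is everywhere dominated by $C|s^2-j^2\kappa^2|^{-1/4}\in L^3$. Also $\|(v_m)_{\rm hi}\|_3\to0$ by Lemma 2. This proves $\|v_m-[a]\|_3\to0$. Integration by parts, Eq. (10) and Lemma 4 give the second limit.

If $\|v_m\|_4$ is bounded, projection on the $j$th harmonic gives $|\beta_j|^4\Lambda_j\lesssim1$. Hence $\alpha_1(0)\to0$, while $\alpha_2(0)\to0$ by (A4). ∎

*Proof of Lemma 4.* By dominated convergence and approximation, we may exclude neighborhoods of the caustics and insert (A2). Each factor is then a sum of waves with local wavevectors $\pm\mathbf k_j$, where $\mathbf k_j=(x_j/s,\;j\kappa/s)$ in polar components. The $\mathbf k_j$ are distinct unit vectors with positive radial components.

A product of waves averages to zero unless the angular components sum to zero. If they do, the Riemann–Lebesgue lemma still gives a zero limit, provided the sum of the radial components vanishes only at isolated radii.

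Two or four unit vectors sum to zero only in opposite pairs. Counting the pairings gives $(a,b)$ and $(N(a),b)$.

Three unit vectors sum to zero only at mutual angles of $120^\circ$. For $j\ne l$, the angle between $\mathbf k_j$ and $\mathbf k_l$ is $\arcsin(j\kappa/s)-\arcsin(l\kappa/s)$, which is analytic and not constant in $s$. Such resonances therefore occur only at isolated radii, and the triple averages tend to zero. ∎
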